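# A short proof of Arveson's theorem on maximal vectors and entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson described the vectors and states of a multipartite Hilbert space at which the projective tensor norms are smallest and largest, when one factor is large and possibly infinite dimensional. We prove his theorem in full from one operator inequality and the Cauchy–Schwarz inequality. The proof uses no duality, separation theorem, extreme points or optimal decompositions. It also shows that the states of largest projective norm are exactly those farthest in trace norm from the separable states. A final section gives short proofs of Arveson's general results for an arbitrary distinguished set of unit vectors.

## 1. The theorem

Hilbert spaces are complex, separable and nonzero. Inner products are linear in the first variable. We write $\xi\eta^*$ for the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$, and $\|\cdot\|_1$ for the trace norm. Let $N\ge2$ and
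$$K=H_1\otimes\cdots\otimes H_{N-1},\qquad d=\dim K<\infty,\qquad H=K\otimes H_N .$$

A *product vector* is an elementary tensor of vectors. A *product operator* is an elementary tensor of trace class operators on $H_1,\dots,H_N$. The projective norms of a vector $\xi\in H$ and of a trace class operator $B$ on $H$ are
$$\|\xi\|_\gamma=\inf\sum_k\|x_k\|,\qquad \|B\|^\gamma=\inf\sum_k\|T_k\|_1 .$$
The infima run over finite decompositions $\xi=\sum x_k$ into product vectors and $B=\sum T_k$ into product operators.

Let $V$ be the set of unit product vectors of $H$. A unit vector is *maximal* if its distance to $V$ is largest among all unit vectors.

Let $\mathcal D$ be the set of density operators on $H$. The set $\mathcal S$ of *separable* density operators is the trace norm closed convex hull of the product density operators. By the spectral theorem, it is also the closed convex hull of $\{vv^*:v\in V\}$.

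**Theorem A** (Arveson [2, Theorem 14.1]). *Assume $\dim H_N\ge d$.*

1. *The norm $\|\cdot\|_\gamma$ maps the unit sphere of $H$ onto $[1,\sqrt d]$, and $\|\cdot\|^\gamma$ maps $\mathcal D$ onto $[1,d]$.*
2. *A unit vector $\xi$ has $\|\xi\|_\gamma=1$ if and only if $\xi\in V$. A density operator $A$ has $\|A\|^\gamma=1$ if and only if $A\in\mathcal S$.*
3. *For a unit vector $\xi$ the following are equivalent:*
   - (a) *$\xi$ is maximal;*
   - (b) *$\|\xi\xi^*\|^\gamma=d$;*
   - (c) *$\|\xi\|_\gamma=\sqrt d$;*
   - (d) *$\langle(X\otimes1)\xi,\xi\rangle=\frac1d\operatorname{tr}X$ for every operator $X$ on $K$;*
   - (e) *$\xi=d^{-1/2}\sum_{i=1}^d e_i\otimes f_i$ for an orthonormal basis $(e_i)$ of $K$ and an orthonormal set $(f_i)$ in $H_N$.*
4. *If $A\in\mathcal D$ and $\|A\|^\gamma=d$, then $A$ is a finite or countable convex combination of projections onto maximal vectors.*

## 2. Previous work and what is new

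Arveson deduces Theorem A from a general duality theory. I know of no other proof of the whole theorem, but several parts have other proofs.

- **Separability.** In finite dimensions the criterion in part 2 is due to Rudolph [9]. Shorter finite-dimensional proofs were given by Pérez-García [7], by Johnston and Kribs [4], and by Derksen, Friedland, Lim and Wang [3]. Aniello [1] treats two factors of arbitrary dimension.
- **Extremal vectors.** In finite dimensions, [3, Theorem 2.2] shows that the unit vectors of largest projective norm are those of smallest injective norm. Li, Nakatsukasa, Soma and Uschmajew [5] characterize the tensors attaining the bound $d^{-1/2}$ for the injective norm.
- **Pure states.** Regula [8] proves $\|\xi\xi^*\|^\gamma=\|\xi\|_\gamma^2$ within a general finite-dimensional framework.

The contribution here is the proof in Section 3. A single lemma gives both the separability criterion and the first link of a chain of inequalities. That chain then treats maximal vectors, the vector norm and the operator norm together. As a result, two of the four steps in the earlier arguments are no longer needed.

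| Step | Earlier arguments | Here |
|---|---|---|
| Norm one implies separable | Finite dimensions: an optimal decomposition and its equality analysis [3], or duality and a separating witness [4]. Infinite dimensions: duality, Krein–Milman, Milman's converse and weak\* convergence of states [2] | An explicit formula, valid in every dimension |
| Largest projective norm is equivalent to maximality | A separate duality theorem [2, 3] | No separate argument |
| Passing from vectors to pure states | The identity $\Vert\xi\xi^*\Vert^\gamma=\Vert\xi\Vert_\gamma^2$ [2, 8] | Only its trivial half, $\le$ |
| Form of the maximal vectors | Slicing, followed by GNS arguments [2] or the theory of unitary tensors [5] | Equality in the last link of the chain |

Some ingredients are borrowed. The slicing bound and the spanning argument in (c)⇒(d) appear in [2, §§10–11]. The inequality $T+T^*\le|T|+|T^*|$ is standard. In finite dimensions, Lemma 1 amounts to the comparison between the projective norm and the generalized robustness of entanglement, for which see [8]. I claim no novelty for that comparison.

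Section 4 strengthens part 4 to a characterization. Section 5 reproves Arveson's general theorems. Neither section is needed for Theorem A, and no proof below relies on a result from the references.

## 3. Proof of Theorem A

### Preliminaries

Put $g(\xi)=\sup_{v\in V}|\langle\xi,v\rangle|$, the injective norm. Since $V$ is stable under multiplication by phases, every unit vector satisfies
$$\operatorname{dist}(\xi,V)^2=2-2g(\xi).$$
Thus the maximal vectors are the unit vectors that minimize $g$.

The set $V$ is closed. Indeed, suppose $x_n\otimes y_n\in V$ converges to $\xi$, with unit vectors $x_n\in K$ and $y_n\in H_N$. Pass to a subsequence along which the unit factors of $x_n$ converge, so that $x_n$ tends to a product vector $x$. Then $x\otimes y_n\to\xi$, so $\xi\in x\otimes H_N$. Hence a unit vector with $g(\xi)=1$ lies in $V$.

A *product basis* of $K$ is a tensor product of orthonormal bases of its factors. For any product basis $(e_i)$, write
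$$\xi=\sum_ie_i\otimes\xi_i,\qquad B=\sum_{i,j}e_ie_j^*\otimes B_{ij}.$$
Here $\sum\|\xi_i\|^2=\|\xi\|^2$ and $\|B_{ij}\|_1\le\|B\|_1$. Therefore
$$\|\xi\|\le\|\xi\|_\gamma\le\sum_i\|\xi_i\|\le\sqrt d\,\|\xi\|,\qquad \|B\|_1\le\|B\|^\gamma\le d^2\|B\|_1. \tag{1}$$
So both projective norms are equivalent to the ambient norms. In particular they are continuous, and the projective tensor products need no completion.

### The lemma and the chain

**Lemma 1.** *Let $A=\sum_kT_k$ be a decomposition of a density operator into product operators, and let $s=\sum_k\|T_k\|_1$. Then*
$$S=\frac1{2s}\sum_k\bigl(|T_k|+|T_k^*|\bigr)$$
*is a separable density operator, and $A\le sS$.*

*Proof.* If $T$ is a product operator, then $|T|$ and $|T^*|$ are tensor products of positive operators, and both have trace $\|T\|_1$. Hence $S\in\mathcal S$. The polar decomposition $T=U|T|$ gives
$$|T|+|T^*|-T-T^*=(1-U)\,|T|\,(1-U)^*\ge0 .$$
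Summing over the $T_k$ gives $2sS-2A\ge0$. ∎

The operators $S-A/s$ and $A-A/s$ are both positive with trace $1-1/s$. Hence $\|S-A\|_1\le2(1-1/s)$, and taking the infimum over decompositions gives
$$\operatorname{dist}(A,\mathcal S)\le2\Bigl(1-\frac1{\|A\|^\gamma}\Bigr), \tag{2}$$
where the distance is measured in trace norm.

Next, for every unit vector $\xi$ and every product basis,
$$\boxed{\ \frac1{g(\xi)^2}\ \le\ \|\xi\xi^*\|^\gamma\ \le\ \|\xi\|_\gamma^2\ \le\ \Bigl(\sum_{i=1}^d\|\xi_i\|\Bigr)^2\ \le\ d.\ } \tag{3}$$
The first inequality is Lemma 1 for $A=\xi\xi^*$, which gives $1\le s\langle S\xi,\xi\rangle\le s\,g(\xi)^2$. The second holds because $\xi=\sum x_k$ implies $\xi\xi^*=\sum_{k,l}x_kx_l^*$. The last two come from (1).

### Part 2

If $\xi\in V$, then $\|\xi\|_\gamma=1$. Conversely, if $\|\xi\|_\gamma=1$, then (3) gives $g(\xi)=1$, so $\xi\in V$.

On $\mathcal D$ we have $\|\cdot\|^\gamma\ge1$. The set $\{B:\|B\|^\gamma\le1\}$ is closed and convex and contains every $vv^*$ with $v\in V$, so it contains $\mathcal S$. Conversely, $\|A\|^\gamma=1$ implies $A\in\mathcal S$ by (2).

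### Part 3

**(e)⇒(a).** By (3), $g\ge d^{-1/2}$ on the unit sphere. If $\xi$ is as in (e), then for all unit vectors $x\in K$ and $y\in H_N$,
$$|\langle\xi,x\otimes y\rangle|\le d^{-1/2}\sum_i|\langle e_i,x\rangle|\,|\langle f_i,y\rangle|\le d^{-1/2}.$$
So $g(\xi)=d^{-1/2}$, and $\xi$ is maximal. Such vectors exist because $\dim H_N\ge d$. Thus a unit vector is maximal exactly when $g(\xi)=d^{-1/2}$.

**(a)⇒(b)⇒(c).** Read (3) from left to right.

**(c)⇒(d).** For any orthonormal basis $(e_i)$ of $K$,
$$\langle(e_je_i^*\otimes1)\xi,\xi\rangle=\langle\xi_i,\xi_j\rangle. \tag{4}$$
Under (c), the last step of (3) is an equality in Cauchy–Schwarz. So $\|\xi_i\|^2=1/d$ for all $i$, in every product basis. Every unit product vector of $K$ belongs to a product basis. Hence, by (4), the identity in (d) holds whenever $X$ is a tensor product of rank one projections.

Rank one projections span the operators on each of the complex spaces $H_1,\dots,H_{N-1}$. Their tensor products therefore span the operators on $K$, and (d) follows.

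**(d)⇒(e).** By (4), $\langle\xi_i,\xi_j\rangle=\delta_{ij}/d$. Take $f_i=\sqrt d\,\xi_i$.

### Parts 1 and 4

Let $A=\sum\lambda_k\eta_k\eta_k^*$ be a spectral decomposition of $A\in\mathcal D$, with all $\lambda_k>0$. By continuity of the norm and (3),
$$\|A\|^\gamma\le\sum_k\lambda_k\|\eta_k\eta_k^*\|^\gamma\le d .$$
If $\|A\|^\gamma=d$, then every $\eta_k$ satisfies (b) and so is maximal. This proves part 4.

Together with (1), it also shows that the two ranges lie in $[1,\sqrt d]$ and $[1,d]$. The endpoints are attained, by parts 2 and 3. The norms are continuous, and the unit sphere and $\mathcal D$ are connected, so every intermediate value is attained. This completes the proof of Theorem A. ∎

## 4. Consequences of the proof

**Transitivity** ([2, Theorem 12.1]). The step (d)⇒(e) works with any prescribed basis $(e_i)$. Two maximal vectors therefore differ only in their finite orthonormal sets $(f_i)$. Hence one is carried to the other by $1\otimes U$ for some unitary $U$ on $H_N$.

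**A small last factor** ([2, Theorems 11.1 and 13.1]). Neither (3) nor the implications
$$g(\xi)=d^{-1/2}\ \Rightarrow\ \text{(b)}\Rightarrow\text{(c)}\Rightarrow\text{(d)}\Rightarrow\text{(e)}$$
used the hypothesis $\dim H_N\ge d$, and (e) forces that hypothesis. So if $\dim H_N<d$, no unit vector satisfies (d), and the minimum of $g$ on the compact unit sphere exceeds $d^{-1/2}$.

**Several infinite factors.** The proofs of Lemma 1 and (2) apply unchanged to absolutely convergent series of product operators, with factors of any dimension. They therefore also give the implication "projective norm one implies separable" in the setting of [1].

We can also strengthen part 4. The *support* of $A$ is the closure of its range.

**Theorem B.** *Assume $\dim H_N\ge d$. The largest trace norm distance from a density operator to $\mathcal S$ is $2(1-1/d)$. For $A\in\mathcal D$ the following are equivalent:*

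- (i) *$\operatorname{dist}(A,\mathcal S)=2(1-1/d)$;*
- (ii) *$\|A\|^\gamma=d$;*
- (iii) *every unit vector in the support of $A$ is maximal.*

*Proof.* The upper bound on the distance and the implication (i)⇒(ii) follow from (2) and $\|A\|^\gamma\le d$.

(ii)⇒(iii). Let the unit vector $\xi$ be a finite linear combination of eigenvectors of $A$ with positive eigenvalues. Then $A\ge\varepsilon\xi\xi^*$ for some $\varepsilon\in(0,1)$. So $A=\varepsilon\xi\xi^*+(1-\varepsilon)A'$ with $A'\in\mathcal D$, and
$$d\le\varepsilon\|\xi\xi^*\|^\gamma+(1-\varepsilon)d .$$
Hence $\xi$ is maximal. Such vectors are dense in the unit sphere of the support, and $g$ is continuous.

(iii)⇒(i). Let $P$ be the projection onto the support. For $v\in V$,
$$\|Pv\|=\sup\{|\langle\xi,v\rangle|:\xi\in PH,\ \|\xi\|=1\}\le d^{-1/2}.$$
So every $S\in\mathcal S$ has $\operatorname{tr}(PS)\le1/d$, and
$$\|A-S\|_1\ge\operatorname{tr}\bigl((2P-1)(A-S)\bigr)=2-2\operatorname{tr}(PS)\ge2(1-1/d).$$

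Finally, the projection onto a maximal vector satisfies (iii), so the bound is attained. ∎

By (iii) and (e), the states of largest norm do not depend on how $K$ is factored. This is asserted without details in [2, Remark 12.3]. The implication (ii)⇒(iii) is essentially [2, Theorem 7.2]. An analogue of (ii)⇔(iii) for bipartite entanglement of formation appears in [6].

## 5. An arbitrary set of unit vectors

Arveson also proves general results in which the norms are defined by duality. We give short proofs of these too, now using the Hahn–Banach theorem.

Let $H$ be any separable Hilbert space. Let $V$ be a closed set of unit vectors that is stable under phases and has dense span. Define $g$ and maximal vectors as before. Let $\mathcal S$ be the closed convex hull of $\{vv^*:v\in V\}$, whose elements are Arveson's *$V$-correlated* states. Put
$$r=\inf_{\|\xi\|=1}g(\xi),\qquad \|\xi\|^V=\sup_{g(\eta)\le1}|\langle\xi,\eta\rangle|,\qquad \|X\|_V=\sup_{u,v\in V}|\langle Xu,v\rangle|.$$
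With $\mathcal K$ denoting the compact operators, define for trace class $B$
$$E(B)=\sup\{|\operatorname{tr}(BX)|:X\in\mathcal K+\mathbb C1,\ \|X\|_V\le1\}.$$
Both $\|\cdot\|^V$ and $E$ are suprema of moduli of continuous linear functionals. They are therefore subadditive, homogeneous and lower semicontinuous, with values in $[0,\infty]$. We read $1/0$ as $\infty$.

**Theorem C** (Arveson [2, §§2–9], with the "if" direction of part 4 added).

1. *The function $\|\cdot\|^V$ is the unique homogeneous function $H\to[0,\infty]$ whose unit ball is the closed convex hull of $V$. On the unit sphere it is at least $1$, with equality exactly on $V$. Its supremum there is $1/r$, so $r$ is the inner radius of that hull. If $r>0$, the supremum is attained exactly at the maximal vectors.*
2. *We have $E(\xi\xi^*)=(\|\xi\|^V)^2$ and $E(B)\ge\|B\|_1$. If $r>0$, then $E(B)\le r^{-2}\|B\|_1$.*
3. *A density operator $A$ has $E(A)=1$ if and only if $A\in\mathcal S$.*
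4. *If $r>0$, a density operator $A$ has $E(A)=r^{-2}$ if and only if every unit vector in its support is maximal.*
5. *In the setting of Section 1, with $\dim H_N$ arbitrary, $\|\cdot\|^V=\|\cdot\|_\gamma$ and $E=\|\cdot\|^\gamma$.*

*Proof of 1.* The unit ball of $\|\cdot\|^V$ is the bipolar of $V$. By the bipolar theorem and phase invariance, this is the closed convex hull of $V$. A homogeneous function is determined by its unit ball.

For a unit vector $\xi$, the test vector $\eta=\xi/g(\xi)$ and the bound $g(\eta)\ge r\|\eta\|$, valid for all $\eta$, give
$$1\le\frac1{g(\xi)}\le\|\xi\|^V\le\frac1r .$$
This proves all remaining claims except that $\|\xi\|^V=1/r<\infty$ forces $\xi$ to be maximal. For that, let $v\in V$ and $t\ge0$, and split $\xi=tv+(\xi-tv)$. Using $a\le(1+a^2)/2$, we get
$$r\|\xi\|^V\le rt+\|\xi-tv\|\le1+rt-t\operatorname{Re}\langle\xi,v\rangle+\tfrac12t^2 .$$
Take the infimum over $v$ and put $t=g(\xi)-r$. Then
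$$r\|\xi\|^V\le1-\tfrac12\bigl(g(\xi)-r\bigr)^2 .$$
So $\|\xi\|^V=1/r$ implies $g(\xi)=r$.

*Proof of 2.* If $\|\xi\|^V$ and $\|\eta\|^V$ are finite, two uses of the definition give
$$|\langle X\xi,\eta\rangle|\le\|\eta\|^V\sup_{v\in V}|\langle\xi,X^*v\rangle|\le\|\eta\|^V\,\|\xi\|^V\,\|X\|_V .$$
Hence $E(\xi\xi^*)\le(\|\xi\|^V)^2$. The reverse inequality follows by testing with $X=\eta\eta^*$, for which $\|X\|_V=g(\eta)^2$.

We always have $\|X\|_V\le\|X\|$. If $r>0$, the display also gives $\|X\|\le r^{-2}\|X\|_V$. The bounds on $E(B)$ follow, because $\|B\|_1$ is the supremum of $|\operatorname{tr}(BX)|$ over compact contractions $X$.

*Proof of 3.* The closed convex set $\{E\le1\}$ contains every $vv^*$ with $v\in V$, so it contains $\mathcal S$. Also $E\ge1$ on density operators.

For the converse we use the witness argument of [4], with a truncation that makes it work in infinite dimensions. If $A\notin\mathcal S$, separation gives a bounded self-adjoint $X$ with
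$$\operatorname{tr}(AX)>c:=\sup_{v\in V}\langle Xv,v\rangle .$$
After adding a scalar, we may assume $X\ge1$. Let $P_n$ be finite rank projections increasing to $1$, and put $X_n=X^{1/2}P_nX^{1/2}$. For $u,v\in V$,
$$|\langle X_nu,v\rangle|\le\|X^{1/2}u\|\,\|X^{1/2}v\|\le c .$$
Thus $E(A)\ge\operatorname{tr}(AX_n)/c$, and the right side tends to $\operatorname{tr}(AX)/c>1$.

*Proof of 4.* For "only if", repeat the proof of (ii)⇒(iii) in Theorem B with $E$ and $r^{-2}$ in place of $\|\cdot\|^\gamma$ and $d$, using parts 1 and 2.

For "if", let $Q_n$ be finite rank projections increasing to the support projection of $A$. As in Theorem B, $\|Q_nv\|\le r$ for $v\in V$, so $\|Q_n\|_V\le r^2$. Hence $E(A)\ge r^{-2}\operatorname{tr}(AQ_n)\to r^{-2}$. The opposite inequality is in part 2.

*Proof of 5.* By (1), the continuous functionals for the two projective norms are $\langle\cdot,\eta\rangle$ with $\eta\in H$, and $\operatorname{tr}(\cdot\,X)$ with $X$ bounded. The norm of such a functional is the supremum of its modulus over products of norm one. For vectors this is $g(\eta)$. For operators it is $\|X\|_V$, as one sees by expanding each tensor factor in its singular value series. The Hahn–Banach theorem now gives
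$$\|\xi\|_\gamma=\|\xi\|^V,\qquad \|B\|^\gamma=\sup\{|\operatorname{tr}(BX)|:X\text{ bounded},\ \|X\|_V\le1\}.$$

It remains to see that finite rank $X$ suffice. Let $Q_n=1_K\otimes P_n$, where the $P_n$ are finite rank projections increasing to the identity of $H_N$. Each $Q_n$ maps $V$ into $[0,1]\cdot V$, so $\|Q_nXQ_n\|_V\le\|X\|_V$. Moreover $\operatorname{tr}(BQ_nXQ_n)\to\operatorname{tr}(BX)$. Hence $\|B\|^\gamma=E(B)$. ∎
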